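\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZF}{\mathbb Z\mathrm F}
\newcommand{\oF}{\overline{\mathrm F}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dv}{\operatorname{div}}
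\newcommand{\id}{\mathrm{id}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\title[Strict homotopy invariance in positive characteristic]{Strict homotopy invariance and perfection over bases of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strict homotopy invariance with $\mathbb Z[1/p]$-coefficients over every quasi-compact quasi-separated scheme $S$ of characteristic $p$. It holds for each cohomology sheaf of a homotopy invariant quasi-stable complex of framed presheaves that satisfies excision along the base. Over an imperfect field the excision condition is empty and the statement is Garkusha's theorem. Over a general base neither this condition nor the inversion of $p$ can be omitted. We deduce that the homotopy sheaves of every motivic spectrum over $S$ are strictly homotopy invariant after inverting $p$. We also show that framed motives with $p$ inverted are invariant under universal homeomorphisms of affine $S$-schemes, before any sheafification.
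\end{abstract}

\maketitle

\section*{Introduction}

The strict homotopy invariance theorem says that the Nisnevich sheaf associated with a homotopy invariant presheaf with transfers has homotopy invariant cohomology. The following is known.
\begin{itemize}
\item Over perfect fields it is due to Voevodsky \cite{Voe}, and to Garkusha and Panin \cite{GP} for framed transfers.
\item Over imperfect fields it holds after inverting the characteristic, by Suslin \cite{Sus} and, for framed transfers, by Garkusha \cite[Theorem A]{G}. Druzhinin \cite{Dru} gives an integral version.
\item Over a base of positive dimension it is false as stated. Druzhinin, Kolderup and \O stv\ae r \cite{DKO1} add descent for the trivial fibre topology as a hypothesis and prove a version over one-dimensional bases. In \cite{DKO2} they state, in higher dimension, that the Nisnevich localization of a framed bispectrum with such descent is homotopy invariant. That statement concerns the spectrum as a whole.
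\item For individual cohomology sheaves the theorem fails in dimension two, even for complexes with Nisnevich descent. This is Ayoub's counterexample to Morel's connectivity conjecture \cite{Ay}.
\end{itemize}
We show that in characteristic $p$ the last failure is $p$-primary torsion, over every base.

Throughout, $p$ is a prime, $R=\mathbb Z[1/p]$, and $S$ is a quasi-compact quasi-separated $\mathbb F_p$-scheme. The category of smooth separated $S$-schemes of finite presentation is $\Sm/S$, and the category of linear framed correspondences between them is $\ZF_*(S)$.

\subsection*{Strict homotopy invariance}
Following \cite{DKO1}, a complex of presheaves $\cC$ is \emph{tf-local} if the square
\[
\begin{array}{ccc}
\cC(X)&\longrightarrow&\cC(X-X_Z)\\
\downarrow&&\downarrow\\
\cC(Y)&\longrightarrow&\cC(Y-Y_Z)
\end{array}
\]
is homotopy cartesian whenever $Z\subset S$ is closed with quasi-compact complement and $Y\to X$ is an affine \'etale morphism in $\Sm/S$ with $Y_Z\cong X_Z$. Complexes with Nisnevich descent are tf-local.

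\begin{introtheorem}[Strict homotopy invariance]\label{thm:A}
Let $\cC$ be a tf-local complex of additive $\ZF_*(S)$-presheaves whose cohomology presheaves are $\A^1$-invariant and quasi-stable. Then each sheaf $\mathcal A=(H^n(\cC)\otimes R)_{\Nis}$ is strictly $\A^1$-invariant, that is,
\[
H^i_{\Nis}(X,\mathcal A)\xrightarrow{\simeq}H^i_{\Nis}(X\times\A^1,\mathcal A),\qquad X\in\Sm/S,\quad i\geq0.
\]
\end{introtheorem}

Over a field every additive presheaf is tf-local, so \cite[Theorem A]{G} is the case where $S$ is the spectrum of an imperfect field. We use that theorem for the residue fields of $S$. The base need not be regular, reduced, noetherian or of finite dimension. The conclusion is false without tf-locality in dimension one, and false with integral coefficients in dimension two (Examples~\ref{ex:tf} and~\ref{ex:p}).

For a single sheaf we obtain a necessary and sufficient condition. It is the analogue of Morel's theorem over perfect fields \cite[Theorem 5.46]{Mor}.

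\begin{introtheorem}\label{thm:B}
A quasi-stable additive framed Nisnevich sheaf of $R$-modules $\cM$ over $S$ is strictly $\A^1$-invariant if and only if $H^0_{\Nis}(-,\cM)$ and $H^1_{\Nis}(-,\cM)$ are $\A^1$-invariant.
\end{introtheorem}

\subsection*{Homotopy sheaves of motivic spectra}
For motivic spectra no hypothesis is needed.

\begin{introtheorem}\label{thm:C}
For every $E\in\mathsf{SH}(S)$ and all $a,b\in\mathbb Z$, the Nisnevich sheaf $\underline\pi_{a,b}(E)\otimes R$ is strictly $\A^1$-invariant.
\end{introtheorem}

For instance, the Nisnevich $K$-cohomology of an arbitrary singular scheme of characteristic $p$ is homotopy invariant up to $p$-primary torsion (Corollary~\ref{cor:K}). Theorem~\ref{thm:A} also gives Morel's connectivity property for effective motives with $R$-coefficients (Corollary~\ref{cor:conn}).

\subsection*{Perfection invariance of framed motives}
The second principal result of \cite{G} also extends to every base, and it holds on sections.

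\begin{introtheorem}\label{thm:D}
For $X\in\Sm/S$ and a universal homeomorphism $V'\to V$ of affine $S$-schemes, the map
\[
M_{\mathrm{fr}}(X)(V)[1/p]\longrightarrow M_{\mathrm{fr}}(X)(V')[1/p]
\]
is a stable equivalence of $S^1$-spectra.
\end{introtheorem}

For $S=\Spec k$ and $V'=V\otimes_kk^{\perf}$ this is the map of \cite[Theorem B]{G}, which is shown there to be a Nisnevich local equivalence. The corresponding statement after $T$-stabilization is due to Elmanto and Khan \cite{EK}.

\subsection*{Rigidity along the closed fibre}
By induction on the dimension, the obstruction to Theorem~\ref{thm:A} consists of sheaves supported over the closed point of a local base. The main step, Theorem~\ref{thm:rigid}, shows that a section of such a sheaf takes equal values at two points that agree on the closed fibre. We join the points by a relative curve and turn the section into a homomorphism on a relative Picard group. Excision shows that a multiple of this homomorphism factors through a finite thickening of the closed fibre. Inverting $p$ removes the thickening, and divisibility removes the multiple.

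The use of divisibility in relative Picard groups goes back to the rigidity theorems of Suslin, Gabber, and Gillet--Thomason; see \cite{Gab,SV}. Those theorems need torsion coefficients, whereas here the condition on the support takes the place of torsion. We also use Quillen's dilation argument \cite{Q}, the linear paths from the localization theorem of \cite{MV}, and the power homotopies of \cite{G}. We make no claim in mixed characteristic.

\subsection*{Conventions}
We use the notation of \cite{G} for a framed correspondence $(Z,V,\varphi,g)$ and for the suspension $\sigma$. A presheaf is \emph{admissible} if it is an $\A^1$-invariant quasi-stable additive framed presheaf of $R$-modules. A complex of additive framed presheaves of $R$-modules is \emph{admissible} if it is tf-local and its cohomology presheaves are admissible. Presheaves are extended to essentially smooth schemes by filtered colimits, and we spread out finitely presented data without comment.

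We quote the following theorem as \emph{the field case}: over a field of characteristic $p$, the Nisnevich sheafification of an admissible presheaf is strictly $\A^1$-invariant. This is \cite[Theorem A]{G} for imperfect fields and \cite[Theorem 1.1]{GP} for infinite perfect fields. For finite fields see \cite[Appendix B]{EHKSY} and \cite{DKO1}. The integral theorems of \cite{Dru,DKO2} are not used.

\subsection*{Organization}
Section~\ref{sec:A} constructs the homomorphism on the Picard group, proves rigidity and deduces Theorem~\ref{thm:A}. Section~\ref{sec:BC} contains Theorems~\ref{thm:B} and~\ref{thm:C}, the corollaries and the examples. Section~\ref{sec:D} proves Theorem~\ref{thm:D}.

\section{Proof of Theorem A}\label{sec:A}

Until the last paragraph of this section all base schemes are noetherian $\mathbb F_p$-schemes.

\subsection{Elementary framing computations}
Matrices in $\mathrm{SL}_n(\mathbb Z)$ are products of elementary matrices, so they act trivially up to homotopy on framings and on ambient coordinates. Applying the same signed cyclic permutation to both gives $\sigma_Y\circ c\simeq c\circ\sigma_X$ for every $c\in\Fr_n(X,Y)$.

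Let $\oF(S)$ be the quotient of $\ZF_*(S)\otimes R$ by $\A^1$-homotopies and the relations $\sigma_X=\id_X$. If a correspondence $c$ of level $n$ is made to act by $(\sigma^*)^{-n}c^*$, an admissible presheaf becomes a presheaf on $\oF(S)$ with the same restriction to $\Sm/S$. We use this action from now on. Conversely, additive presheaves on $\oF(S)$ are admissible.

The following rules hold in $\oF(S)$. The homotopies cited from \cite{G} are given by constructions that are valid over any $\mathbb F_p$-scheme.
\begin{enumerate}
\item[(F1)] The class of $(Z,V,\varphi,g)$ is unchanged by a translation of the ambient space, and by multiplying a framing function by a unit $u$ with $u|_{Z_{\mathrm{red}}}=1$. Both follow from linear homotopies. If the target is \'etale over an affine space, the class depends on $g$ only through $g|_{Z_{\mathrm{red}}}$ \cite[Lemma 1.5]{G}.
\item[(F2)] If $f\in\cO(X)[t]$ has invertible leading coefficient, the endomorphism $[f]=(Z(f),\A^1_X,f,\pr)$ of $X$ depends only on the leading term of $f$. We put $\theta_l=[t^l]$ and $\langle v\rangle=[vt]$.
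\item[(F3)] Raising one framing function to the $l$-th power multiplies a correspondence by $\theta_l$ \cite[proof of Lemma 1.3]{G}. The element $\theta_p=p\langle-1\rangle$ is invertible \cite[Lemma 1.2]{G}. Each $\theta_l$ is central, since a cyclic permutation moves it past a correspondence of even level.
\end{enumerate}

In the rest of this subsection and in the next two, $A$ is a noetherian henselian local $\mathbb F_p$-algebra with maximal ideal $\fm$ and residue field $\kappa$, and we work in $\oF(A)$.

\begin{lemma}\label{lem:unit}
The class of $c\in\Fr_n(\Spec A,Y)$ is unchanged if a framing function is multiplied by a unit $u$ that equals $1$ at the closed points of the support.
\end{lemma}

\begin{proof}
For a unit $v$ on any smooth scheme, (F1), (F2) and additivity give
\begin{gather*}
[t^2]=[t(t-v)]=\langle-v\rangle+\langle v\rangle=[-vt(t-1)]=[-vt^2],\\
[t^3]=[t^2(t-v)]=[-vt^2]+\langle v^2\rangle .
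\end{gather*}
Hence $\langle v^2\rangle=[t^3]-[t^2]$ is independent of $v$ and equals the identity. By the Whitehead lemma a unit can be moved from any framing function to a suspension coordinate. Therefore multiplying a framing function by the square of a unit does not change the class.

If $p$ is odd, then $u$ is a square on a smaller \'etale neighbourhood of the support. If $p=2$, the framing functions $u^2\varphi^2$ and $\varphi^2$ give the same class, and we cancel $\theta_2$ by (F3).
\end{proof}

\subsection{Compactifying a relative curve}
Let $t\colon W\to\A^1_A$ be affine and \'etale. A \emph{divisor} will mean an effective relative Cartier divisor that is finite over $A$.

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item Let $E\subset W$ be a nonempty divisor whose closed points lie on one component of $W_\kappa$. There are an open $\Gamma\subset W$ containing $E$, with $\Gamma_\kappa$ irreducible, and a finite morphism $\phi\colon\ov\Gamma\to\PP^1_A$ with $\phi^{-1}(\A^1_A)=\Gamma$.
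\item Suppose that $t$ is an isomorphism modulo a radical ideal $I\subset\fm$. For all large $q$ there are an open $\Gamma\subset W$ containing $W_{A/I}$ and a finite morphism $\phi\colon\Gamma\to\A^1_A$ with $\phi\equiv t^q\bmod I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zariski's main theorem, $W$ is open in a scheme $\ov W$ on which $t$ extends to a finite map to $\PP^1_A$. Let $\cJ$ be the ideal of the reduced complement of $W$.

(1) The maps $H^1(\ov W,\cJ((n-1)E))\to H^1(\ov W,\cJ(nE))$ are surjections of finite $A$-modules, so they are eventually bijective. For large $n$ there is therefore a section $g$ of $\cJ(nE)$ that generates $\cO(nE)$ along $E$. The sections $1$ and $g$ of $\cO(nE)$ define a morphism $\phi=1/g\colon\ov W\to\PP^1_A$.

The open subset $\Gamma=\phi^{-1}(\A^1_A)$ is the nonvanishing locus of $g$ in $W$. It is affine, and it is proper over $\A^1_A$, hence finite over $\A^1_A$. Each component of $\Gamma_\kappa$ meets $\phi^{-1}(0)=nE$, so $\Gamma_\kappa$ is irreducible. Take for $\ov\Gamma$ the Stein factorization of $\phi$.

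(2) Let $w$ be the section of $W$ over $t=0$. Let $\xi_q\in H=H^1(\ov W,\cJ)$ be the obstruction to realizing the polar part $t^{-q}$ along $w$ by a section of $\cJ(qw)$.

We claim that $\xi_q\to0$ in the $I$-adic topology. Modulo $I^N$, the scheme $W$ is open and closed in the part $t\neq\infty$ of $\ov W$. The corresponding idempotent $e$ is a section of $\cJ/I^N\cJ$ there. For large $q$ the section $t^{-q}e$ extends across $t=\infty$, so $\xi_q$ vanishes in $H^1(\ov W,\cJ/I^N\cJ)$. The theorem on formal functions gives the claim.

The span $\Xi\subset H$ of all the $\xi_q$ is generated by some $\xi_1,\ldots,\xi_m$. By the Artin--Rees lemma $\xi_q\in I\Xi$ for large $q>m$. Thus some section $g$ of $\cJ(qw)$ has polar part congruent to $t^{-q}$ modulo $I$. On each fibre of $W$ over $\Spec A/I$, the function $g-t^{-q}$ is a polynomial in $t$ that vanishes at infinity. It is therefore zero, and $g\equiv t^{-q}\bmod I$ because $I$ is radical. Now put $\phi=1/g$ as in (1).
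\end{proof}

\subsection{A homomorphism on the relative Picard group}
Fix $\Gamma\subset\ov\Gamma$ as in Lemma~\ref{lem:curve}(1) and a section $\tau\in\Gamma(A)$. Then $\Gamma_\kappa$ is geometrically irreducible, so this situation is preserved by local base change.

Put $D=\phi^{-1}(\infty)$. For an ideal $I\subset\fm$, let $P(I)$ be the group of line bundles on $\ov\Gamma$ with a trivialization modulo $I\cI_D$. Let $J(I)$ be its image in $P(\fm)$. If two divisors $E,E'\subset\Gamma$ agree modulo $I$, then $\cO(E'-E)$ has a canonical trivialization of this kind, and we obtain a class $(E'-E)\in J(I)$.

For $c\in\fm^{\oplus n}$ put
\[
f_c=T^n+c_1T^{n-1}+\cdots+c_n,\qquad T=t-t(\tau).
\]
Let $E(c)$ be the connected component of $Z(f_c)\subset\Gamma$ through the closed point of $\tau$. The divisors congruent to $n\tau=E(0)$ modulo $I$ are exactly the $E(c)$ with $c\in I^{\oplus n}$.

\begin{lemma}\label{lem:pic}
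\begin{enumerate}
\item The group $J(I)$ is divisible by every integer prime to $p$, and $pJ(I)\subset J(I^p)$.
\item There is $n$ such that $J(I)=\{(E(c)-E(0)):c\in I^{\oplus n}\}$ for all $I\subset\fm$.
\item $J(I+I')=J(I)+J(I')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $P(I)=H^1_{\text{\'et}}(\ov\Gamma,G)$ with $G=(1+I\cI_D)^\times$. For $l$ prime to $p$, the $l$-th power map of $G$ is surjective. Its kernel is a torsion sheaf that vanishes on the closed fibre, so its $H^2$ is zero by proper base change. This gives divisibility. The second assertion follows from $(1+x)^p=1+x^p$.

(2) The bundle $\cO(\tau)$ is ample on $\ov\Gamma_\kappa$, which has a single one-dimensional component. Choose $n$ with $H^1(\cI_D(n\tau)\otimes\kappa)=0$, and let $(\mathcal L,e)\in P(I)$. The functor $H^1$ is right exact on coherent sheaves on $\ov\Gamma$, and $\mathcal L$ is trivial on $\ov\Gamma_\kappa$. Nakayama's lemma gives $H^1(\cI_D\mathcal L(n\tau))=0$, and right exactness then gives $H^1(I\cI_D\mathcal L(n\tau))=0$. Hence $e\otimes1$ extends to a section of $\mathcal L(n\tau)$. Its zero scheme $E$ misses $D$ and agrees with $n\tau$ modulo $I$. So $E$ is a divisor, and $(E-n\tau)$ is the given class.

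(3) Write $E(c+c')-E(0)$ as the sum of $E(c+c')-E(c)$ and $E(c)-E(0)$, and use (2).
\end{proof}

Choose a closed embedding $x\colon\Gamma\to\A^N_A$, and let $z$ denote the coordinates on $\A^N$. For a divisor $E$ with an equation $\varphi$ defined near $E$, put
\[
[E,\varphi]=\bigl(E,\ \Gamma\times\A^N,\ (\varphi,z-x),\ \pr_\Gamma\bigr)\in\Fr_{1+N}(\Spec A,\Gamma).
\]
The support is the graph of $x|_E$. The neighbourhood maps to $\A^{1+N}_A$ by $t\times\id$ and is shrunk around the support. For a section $y$ we have $[y,t-t(y)]=y$ in $\oF(A)$, by the homotopy $z-\lambda x$ and (F1).

\begin{proposition}\label{prop:symbol}
There is a homomorphism $\delta\colon J(\fm)\to\oF(A)(\Spec A,\Gamma)$, compatible with local base change, such that
\[
\delta(E'-E)=[E',\varphi']-[E,\varphi]
\]
whenever $\varphi,\varphi'$ are equations of $E,E'$ that agree modulo $\fm$. In particular, $\delta(y'-y)=y'-y$ for congruent sections, and $\delta(l\xi)=\theta_l\,\delta(\xi)$ for $l\geq1$.
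\end{proposition}

\begin{proof}
All congruences in this proof are modulo $\fm$. Call a function on $\Gamma$ \emph{monic of degree $n$} if it comes from a section of $\phi^*\cO(n)$ that agrees on $D$ with the section defining $\phi^n$. The zero scheme of a monic function $f$ is a divisor. Linear interpolation shows that $[\dv f,f]$ depends only on the degree.

By Serre vanishing, for large $n$ a function on a given divisor extends to a section of $\phi^*\cO(n)$ with any prescribed restriction to $D$. In particular it extends to a monic function, and congruent functions have congruent monic extensions.

Let $H$ be a divisor. Let $\varphi\equiv\varphi'$ be equations of $E,E'$, and let $\chi\equiv\chi'$ be equations of $E+H,E'+H$. We claim that
\begin{equation}\label{eq:indep}
[E'+H,\chi']-[E+H,\chi]=[E',\varphi']-[E,\varphi].
\end{equation}
Choose monic functions $f\equiv f'$ of equal degree with $\dv f=E+G$ and $\dv f'=E'+G'$, where $G$ is disjoint from $E+H$. Next choose monic functions $g_0,g_1$ of equal degree, both equal to $1$ on $G$, with $g_0=\chi/f$ on $E+2H$ and $g_1=\varphi/f$ on $E$. The difference
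\[
[\dv(f'g_i),f'g_i]-[\dv(fg_i),fg_i]
\]
is the same for $i=0$ and $i=1$.

Decompose this difference according to the components of the supports and apply Lemma~\ref{lem:unit}. The components of $\dv g_i$ away from $E+H$ cancel, because $f'/f$ is a unit congruent to $1$ there. The components along $G$ contribute $[G',f']-[G,f]$ for both values of $i$. What remains is the left side of \eqref{eq:indep} for $i=0$ and the right side for $i=1$. This proves the claim.

By \eqref{eq:indep}, the element $[E',\varphi']-[E,\varphi]$ depends only on the Cartier divisor $E'-E$, and it is additive in that divisor. Suppose that $(E'-E)=0$ in $J(\fm)$. Then $E'-E$ is the divisor of a meromorphic function $u$ that equals $1$ on $D$ and generically on the closed fibre. With $f$ as above, $uf\equiv f$ is monic of the same degree, and its divisor is $E'+G$. Since $[G,uf]=[G,f]$, we get $[E',uf]=[E,f]$.

Lemma~\ref{lem:pic}(2) now shows that $\delta$ is defined on all of $J(\fm)$. The last formula follows from (F3) by using the equations $\varphi^l$ and $\varphi'^{\,l}$.
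\end{proof}

\subsection{Excision along the base}
In this subsection $S=\Spec\cO$ is affine.

\begin{lemma}\label{lem:path}
Let $V$ be affine, let $W\to\A^n_V$ be affine and \'etale, and let $w_0,w_1\in W(V)$ agree modulo an ideal $I$. There are an affine \'etale morphism $\Theta\to\A^1_V$ that is an isomorphism modulo $I$, lifts to $\Theta$ of the sections $0$ and $1$, and a $V$-morphism $\Theta\to W$ carrying these lifts to $w_0$ and $w_1$.
\end{lemma}

\begin{proof}
Pull $W$ back along the linear path $\A^1_V\to\A^n_V$ between the images of $w_0$ and $w_1$. The pullback has a section over the closed subscheme defined by $I\lambda(1-\lambda)$. This section is open and closed in the preimage of that subscheme. Invert a function that is $1$ on the section and $0$ on the rest of the preimage.
\end{proof}

Let $\mathcal D$ be the derived category of abelian presheaves on the affine schemes of $\Sm/S$. For such a scheme $U$ and a prime $\fp\subset\cO$, let $U^h_\fp$ be the henselization of $U\otimes\cO_\fp$ along its fibre over $\fp$. These are the points of the trivial fibre topology \cite{DKO1}.

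\begin{lemma}\label{lem:points}
If $N\in\mathcal D$ is acyclic on every $U^h_\fp$, then $\operatorname{Hom}_{\mathcal D}(N,\cC)=0$ for every admissible complex $\cC$.
\end{lemma}

\begin{proof}
For a finite sequence $f$ in $\cO$, let $N_f(U)$ be the total fibre of the cube obtained by evaluating $N$ on the localizations of $U$ at the subsequences of $f$. Call $N$ \emph{excisive} if $N_f$ inverts the \'etale maps that are isomorphisms modulo $(f)$, for every $f$. The complex $\cC$ is excisive, since tf-locality identifies $\cC_f(U)$ with the fibre of $\cC(U)\to\cC(U-Z(f))$.

The functor $N\mapsto N_f(U)$ is represented by the total cofibre of a cube of representable presheaves. The value of this cofibre on $T=V^h_\fp$ is $\mathbb Z[U(T)]$ if $T\neq\emptyset$ and $(f)\subset\fp$, and is zero otherwise. By the henselian property, the excisive complexes are thus the right orthogonal of a set of objects acyclic on all such $T$. After localizing at this set we may assume that $N$ is excisive, and we must prove that $N=0$.

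Say that $\fp$ is in the support of an excisive complex $N$ if $N_f(-\otimes\cO_\fp)\neq0$ for some $f$ generating $\fp$. We claim that a nonzero excisive $N$ with $N(\emptyset)=0$ has nonempty support. Choose $f$ with $N_f\neq0$ and $(f)$ maximal. Then $N_f(U)=N_f(U[1/g])$ for $g\notin(f)$, while $N_f$ vanishes on schemes that miss $Z(f)$. Hence $(f)$ is prime and belongs to the support.

Suppose that our $N$ is nonzero, and let $\fp=(f)$ be minimal in its support. For $g\in\fp$ the complex $N(-\otimes\cO_\fp[1/g])$ has empty support, so it vanishes. Therefore $N_f(U\otimes\cO_\fp)=N_f(U^h_\fp)=N(U^h_\fp)=0$ for all $U$, a contradiction.
\end{proof}

Let $\wt S=\A^r_S$, let $S'\subset\wt S$ be a closed subscheme finite over $S$, and let $h\in\cO(\wt S)$. For an $\wt S$-scheme $Y$, write $Y'=Y\times_{\wt S}S'$, and write $Y_h$ for the locus where $h$ is invertible.

\begin{lemma}\label{lem:excision}
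Let $\cF$ be a cohomology presheaf of an admissible complex $\cC$. Let $U$ be smooth and affine over $S$, let $V$ be smooth and affine over $\wt S$, and let $\rho\in\Fr_r(U,V)$ map its support into $V'$. Let $W\to\A^n_V$ be affine and \'etale, with sections $w_0\equiv w_1\bmod h$ over $V$. If $b\in\cF(W)$ vanishes on an \'etale $W$-scheme $\Omega$ that has a section over $W'_h$, then
\[
\rho^*w_0^*b=\rho^*w_1^*b.
\]
\end{lemma}

\begin{proof}
We may assume that $\cF=H^0(\cC)$. For a smooth $\wt S$-scheme $Y$, let $L(Y)\subset\ZF_*(-,Y)$ be spanned by the correspondences that map their support into $Y'$. Put $Q(Y)=L(Y)/L(Y_h)$.

A cocycle representing $b$ defines a map $\ZF_*(-,W)\to\cC$. The section of $\Omega$ lifts the inclusion of $L(W_h)$ to a map $L(W_h)\to\ZF_*(-,\Omega)$. Hence the restriction of $b$ to $L(W)$ factors in $\mathcal D$ through $Q(W)$.

Take $\Theta$ from Lemma~\ref{lem:path} with $I=(h)$. We claim that $Q(\Theta)\to Q(\A^1_V)$ is bijective on each scheme $T$ occurring in Lemma~\ref{lem:points}, say over $\fp$. The group $Q(Y)(T)$ is free on the correspondences in $L(Y)(T)$ whose support $Z$ is connected and meets $h=0$. The scheme $Z$ is henselian along its fibre $Z_\fp$, so $Z_\fp$ is connected. It maps to a single point of $S'$, because $S'$ is finite over $S$. Consequently $h$ vanishes at every point of $Z_\fp$. The henselization of the ambient space along $Z$ is also henselian along $Z_\fp$. A target map to $\A^1_V$ therefore lifts uniquely to $\Theta$, which proves the claim.

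By Lemma~\ref{lem:points}, the composite $Q(\Theta)\to Q(W)\to\cC$ extends to $Q(\A^1_V)$. The value of the extension on $\rho\times\id_{\A^1}$ is an element of $\cF(U\times\A^1)$ with restrictions $\rho^*w_0^*b$ and $\rho^*w_1^*b$.
\end{proof}

\subsection{Rigidity along the closed fibre}
From now on $\cO$ is local, with maximal ideal $\fn$, closed point $s$ and residue field $k$. A \emph{test ring} is the henselization of a smooth $S$-scheme at a point over $s$. A presheaf $\cF$ is \emph{rigid} if $y_0^*=y_1^*\colon\cF(X)\to\cF(A)$ whenever $X\in\Sm/S$, $A$ is a test ring, and $y_0,y_1\in X(A)$ agree modulo $\fn A$.

\begin{theorem}\label{thm:rigid}
Let $\cF$ be a cohomology presheaf of an admissible complex. If $\cF_{\Nis}$ vanishes on $\Sm/(S-s)$, then $\cF$ is rigid.
\end{theorem}

\begin{proof}
Let $X,A,y_0,y_1$ be as in the definition and let $a\in\cF(X)$. We may assume that $X$ is affine with an \'etale map $e\colon X\to\A^d_S$. By inserting intermediate points we may also assume that $e(y_1)-e(y_0)=\epsilon v$ with $\epsilon\in\fn$ and $v\in A^d$. Choose a Nisnevich cover $X_1\to X-X_s$ on which $a$ vanishes.

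1. \emph{A curve through a constant multisection.} The map $e_s$ is finite over a dense open subset of $\A^d_k$. Choose in this subset a closed point with separable residue field. Lift it to an $S$-morphism
\[
x_0\colon S_0=\Spec\cO[t]/(\varpi)\longrightarrow\A^d_S,
\]
where $\varpi$ is monic and separable and $\varpi(0)$ is a unit. Put $S_1=X\times_{\A^d}S_0$ and $S_2=X_1\times_{\A^d}S_0$. Both are \'etale over $S$.

Since $t(t-\epsilon)$ is invertible modulo $\varpi$, there is a polynomial map
\[
\gamma(t)=e(y_0)+tv+t(t-\epsilon)w(t)\colon\A^1_A\longrightarrow\A^d_S
\]
that is congruent to $x_0$ modulo $\varpi$. Let $W=X\times_{\A^d,\gamma}\A^1_A$. The points $y_0,y_1$ give sections of $W$ over $t=0$ and $t=\epsilon$, which we denote by the same letters. The subscheme $Z(\varpi)\subset W$ is $(S_1)_A$.

By the choice of $x_0$, every component of $W_\kappa$ meets $Z(\varpi)$. Hence there is a component $E$ of $(S_1)_A$, finite over $A$, whose closed point lies on the component of $W_\kappa$ through $y_0$. Apply Lemma~\ref{lem:curve}(1) to $y_0+E$. The resulting curve $\Gamma$ also contains $y_1$. Define
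\[
\lambda\colon J(\fm)\longrightarrow\cF(A),\qquad\lambda(\xi)=\delta(\xi)^*(a|_\Gamma).
\]
By Proposition~\ref{prop:symbol}, it suffices to show that $\lambda$ vanishes on $J(\fn A)$.

2. \emph{Splitting the cover.} Cover $S_1$ and $S_2$ by finitely many standard \'etale $S$-schemes, and successively adjoin all roots of their monic polynomials. This gives
\[
S'=Z(P_1,\ldots,P_r)\subset\wt S=\A^r_S,
\]
where $P_i\in\cO[z_1,\ldots,z_i]$ is monic in $z_i$, of degree $m_i$ say. The schemes $S_1\times_SS'$ and $S_2\times_SS'$ are unions of open subsets that embed openly in $S'$.

The framing $(P_1,\ldots,P_r)$ and the identity target map define a correspondence from $\Spec A$ to $\A^r_A$. It is the sum of local correspondences $\rho$ from $\Spec A$ to $\Spec\wt A$, where $\wt A$ runs through the henselizations of $\A^r_A$ at the closed points of $S'_A$. Deforming $P_i$ linearly to $z_i^{m_i}$ gives
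\begin{equation}\label{eq:degree}
\sum_\rho\rho^*(u|_{\wt A})=\theta_m^*u,\qquad u\in\cF(A),\quad m=m_1\cdots m_r.
\end{equation}

Fix one pair $(\wt A,\rho)$. Let $\wt\fm$ be the maximal ideal of $\wt A$, and put $A'=\wt A/(P_1,\ldots,P_r)$. Write $\wt J$ and $\wt\lambda$ for the analogues of $J$ and $\lambda$ over $\wt A$. The \'etale scheme $E$ has a point over the local ring $A'$, and this point lifts to $\tau\in E(\wt A)\subset\Gamma(\wt A)$.

Call $h\in\cO(\wt S)$ \emph{good} if $\tau\colon\Spec A'[1/h]\to X$ lifts to $X_1$. The $P_i$ are good, since $A'[1/P_i]=0$. Moreover, $\tau|_{A'}$ factors through an open subset of $S_1\times_SS'$ that is also open in $S'$. Away from $s$, the map $S_2\times_SS'\to S_1\times_SS'$ has Zariski local sections. It follows that the good elements have no common zero in $\Spec\wt A$ outside the fibre over $s$.

3. \emph{Dilation.} Let $h$ be good. We show that $\rho^*\wt\lambda$ vanishes on $\wt J(h^N\wt\fm)$ for large $N$.

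Take $n$ from Lemma~\ref{lem:pic}(2) for the section $\tau$. For a ring $B$, let $B\{c\}$ be the henselization of $B[c_1,\ldots,c_n]$ along $c=0$. Put
\[
b=[E(c),f_c]^*a\in\cF(\wt A\{c\}).
\]
By Lemma~\ref{lem:pic}(2) and Proposition~\ref{prop:symbol}, we must prove that
\begin{equation}\label{eq:small}
\rho^*b(h^Nu)=\rho^*b(0)\qquad\text{for all }u\in\wt\fm^{\oplus n}.
\end{equation}

Base change to the henselization of $\wt A\{c\}[1/h]$ along its quotient $A'[1/h]$. There the target map of $[E(c),f_c]$ is defined on a scheme that is henselian along a copy of $\Spec A'[1/h]$, and on this copy it equals $\tau$. Its composite with $\Gamma\to X$ therefore lifts to $X_1$. Hence $b$ vanishes on an \'etale $\wt A\{c\}$-scheme $\Omega$ that has a point over $A'[1/h]$.

Let $B$ be the colimit of the sequence $A'\{c\}\to A'\{c\}\to\cdots$ of substitutions $c\mapsto hc$. It is the henselization of $A'\oplus(c)A'[1/h][c]$ along the second summand. In particular, $h$ acts bijectively on $\mathfrak i=\ker(B\to A')$. Whether a pair is henselian depends only on the ideal as a nonunital ring \cite{Gab}, so $(B[1/h],\mathfrak i)$ is a henselian pair. Thus $\Omega$ has a point over $B[1/h]$.

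This point is defined at a finite stage. Hence, for some $N$, the element $b(h^{N-1}c)$ satisfies the hypothesis of Lemma~\ref{lem:excision} on an affine \'etale neighbourhood of the zero section of $\A^n_{\wt A}$. That lemma, applied to the sections $c=0$ and $c=hu$, gives \eqref{eq:small}.

4. \emph{Conclusion.} By Steps 2 and 3 and Lemma~\ref{lem:pic}(3), there is $j$ such that $\rho^*\wt\lambda$ vanishes on $\wt J(\fn^{p^j}\wt A)$ for all pairs $(\wt A,\rho)$. Let $\xi\in J(\fn A)$. Then $p^j\xi\in J(\fn^{p^j}A)$, so \eqref{eq:degree} and Proposition~\ref{prop:symbol} give
\[
0=\theta_m^*\lambda(p^j\xi)=mp^j\lambda(\xi).
\]
The integer $m$ does not depend on $\xi$. The group $\cF(A)$ is an $R$-module, and $J(\fn A)$ is divisible by the prime-to-$p$ part of $m$. Hence $\lambda$ vanishes on $J(\fn A)$.
\end{proof}

\subsection{Descent of the sheaf to the closed fibre}

\begin{proposition}\label{prop:descent}
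Let $\cF$ be a rigid admissible presheaf such that $\cF_{\Nis}$ vanishes on $\Sm/(S-s)$. Then $\cF_{\Nis}$ is strictly $\A^1$-invariant.
\end{proposition}

\begin{proof}
Let $X\in\Sm/S$ be affine, let $a\in\cF(X)$, and let $A$ be a test ring. We make three observations.

(a) \emph{If $B$ is essentially smooth over $S$ and henselian along $\fn B$, every $c\in\Fr_n(\Spec B/\fn B,X_s)$ lifts to $\Fr_n(\Spec B,X)$.} The framing and the target form a morphism to the smooth affine scheme $\A^n\times X$. It lifts to an affine \'etale neighbourhood of the support in $\A^n_B$. By Zariski's main theorem and the henselian property, the zero scheme of the lifted framing has an open and closed part that is finite over $B$ and lifts the given support. This part embeds in $\A^n_B$ by Nakayama's lemma.

(b) \emph{If $c_0,c_1\in\Fr_n(\Spec A,X)$ agree modulo $\fn$, then $c_0^*a=c_1^*a$.} We may assume that the supports have a single closed point $z$. Then $c_0$ and $c_1$ are morphisms $(\A^n_A)^h_z\to\A^n\times X$. In \'etale coordinates they have the form $\xi$ and $\xi+\sum\epsilon_iu_i$ with $\epsilon_i\in\fn$. The formula $\xi+\sum T_iu_i$ defines a correspondence over the henselization of $A[T]$ along $T=0$; its support is finite as in (a). It restricts to $c_0$ at $T=0$ and to $c_1$ at $T=\epsilon$. Now use rigidity.

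By (a) and (b), the element $c^*a\in\cF(A)$ is defined for every $c\in\Fr_n(\Spec A/\fn A,X_s)$, by means of any lift of $c$.

(c) \emph{This element depends only on the homotopy class of $c$.} By (a), a homotopy lifts to an affine \'etale $W\to\A^1_A$ that is an isomorphism modulo $\fn$. Let $b\in\cF(W)$ be the pullback of $a$, and let $w_0,w_1$ be the sections of $W$ over $0,1$. The ring $A/\fn A$ is regular, so Lemma~\ref{lem:curve}(2) gives a finite $\phi\colon\Gamma\to\A^1_A$ with $\phi\equiv t^q\bmod\fn$, where $q$ is a power of $p$. The functions $\phi-\lambda$ define a homotopy from $[\dv\phi,\phi]$ to $[\dv(\phi-1),\phi-1]$. Modulo $\fn$ these two correspondences agree with $[qw_0,t^q]$ and $[qw_1,(t-1)^q]$. By (b) and (F3) we obtain $\theta_q^*w_0^*b=\theta_q^*w_1^*b$, and $\theta_q$ is invertible.

Restrict $\cF$ to the affine objects of $\oF(S)$, and let $\mathcal G$ be its additive left Kan extension along the functor $X\mapsto X_s$ to $\oF(k)$. This is an admissible presheaf over $k$. Its sections over $V$ are generated by symbols $a\otimes c$ with $X$ affine, $a\in\cF(X)$ and $c\in\oF(k)(V,X_s)$.

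By (a)--(c), the rule $a\otimes c\mapsto c^*a$ is inverse to the natural map $\cF(A)\to\mathcal G(A/\fn A)$. At the remaining Nisnevich points both sides vanish. Hence $\cF_{\Nis}\cong i_*\mathcal G_{\Nis}$, where $i\colon s\to S$. Therefore $H^n_{\Nis}(X,\cF_{\Nis})=H^n_{\Nis}(X_s,\mathcal G_{\Nis})$, and the field case applies.
\end{proof}

\subsection{Completion of the proof}
Call an admissible Nisnevich sheaf \emph{special} if it vanishes on $\Sm/(S-s)$.

\begin{corollary}\label{cor:special}
\begin{enumerate}
\item A cohomology sheaf of an admissible complex is special if it vanishes on $\Sm/(S-s)$.
\item Suppose that an admissible presheaf inverts the \'etale maps that are isomorphisms over $s$. Then its sheafification is special.
\item Special sheaves are strictly $\A^1$-invariant. Their subquotients in quasi-stable framed sheaves of $R$-modules are special.
\end{enumerate}
\end{corollary}

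\begin{proof}
Assertion (1) combines Theorem~\ref{thm:rigid} and Proposition~\ref{prop:descent}. A presheaf as in (2) vanishes on $\Sm/(S-s)$ and is rigid by Lemma~\ref{lem:path}, so Proposition~\ref{prop:descent} applies to it. A special sheaf satisfies the hypothesis of (2) and is therefore strictly $\A^1$-invariant. Its subsheaves are $\A^1$-invariant, so its subobjects are special. Its quotients are then special by the long exact cohomology sequence.
\end{proof}

We recall how transfers act on cohomology. For a Nisnevich cover of $X$, the augmented \v Cech complex of $\ZF_*(-,X)$ is exact on henselian local schemes, because the henselization along a connected support is again local. As in \cite[Section 16]{GP}, it follows that sheafification preserves framed presheaves and that injective framed sheaves are acyclic.

Over a base of finite dimension, a complex $L$ of framed sheaves therefore has a framed resolution $L_f$ whose sections compute its hypercohomology. If the cohomology sheaves of $L$ are quasi-stable, so are the cohomology presheaves of $L_f$. We call $L$ \emph{$\A^1$-local} if these presheaves are $\A^1$-invariant. This holds when all cohomology sheaves of $L$ are strictly $\A^1$-invariant, since Nisnevich cohomological dimensions are finite.

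Let $j\colon S-s\to S$ be the inclusion. Write $\cH^n_s(L)$ for the cohomology sheaves of the fibre of $L\to j_*j^*L_f$.

\begin{lemma}\label{lem:step}
Let $L$ be a complex of framed sheaves of $R$-modules whose cohomology sheaves are quasi-stable and vanish in degrees $>m$. Suppose that $j^*L$ is $\A^1$-local. Then $\cH^n_s(L)$ is special for $n\geq m+2$. If moreover $\cH^n_s(L)$ is $\A^1$-invariant for $n\leq m+1$, then $L$ is $\A^1$-local.
\end{lemma}

\begin{proof}
The complex $j_*j^*L_f$ is admissible. For $n\geq m+2$, its cohomology sheaf in degree $n-1$ is $\cH^n_s(L)$, which is special by Corollary~\ref{cor:special}(1). Under the second hypothesis all the sheaves $\cH^n_s(L)$ are special, hence strictly $\A^1$-invariant. Both the target and the fibre of $L\to j_*j^*L_f$ are then $\A^1$-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Replace $\cC$ by the admissible complex $\cC\otimes R$. First let $S$ be noetherian of finite dimension, and argue by induction on the dimension. Strict $\A^1$-invariance can be tested on the affine lines over henselian local schemes, so we may assume that $S$ is local. By induction, the cohomology sheaves of $j^*\cC$ are strictly $\A^1$-invariant.

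The fibre of $\cC\to j_*j^*(\cC_{\Nis})_f$ is therefore admissible, and its cohomology sheaves vanish on $\Sm/(S-s)$. By Corollary~\ref{cor:special}(1), all the sheaves $\cH^n_s(\cC_{\Nis})$ are special.

Put $L=\tau^{\leq m}\cC_{\Nis}$. For $n\leq m+1$ the sheaf $\cH^{n-1}_s(\tau^{>m}\cC_{\Nis})$ vanishes, so $\cH^n_s(L)$ is a subsheaf of $\cH^n_s(\cC_{\Nis})$. It is thus $\A^1$-invariant, and Lemma~\ref{lem:step} shows that $L$ is $\A^1$-local. This holds for every $m$. Comparing consecutive truncations shows that every cohomology sheaf of $\cC$ is strictly $\A^1$-invariant.

In general write $S=\varprojlim S_\alpha$, with $S_\alpha$ of finite type over $\mathbb F_p$ and with affine transition maps. The complexes $\cC_\alpha(U)=\cC(U\times_{S_\alpha}S)$ over $S_\alpha$ are admissible. For $X=\varprojlim X_\alpha$ in $\Sm/S$, the small Nisnevich site of $X$ is the colimit of those of the $X_\alpha$. Continuity of cohomology gives
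\[
H^i_{\Nis}(X,H^n(\cC)_{\Nis})=\varinjlim H^i_{\Nis}(X_\alpha,H^n(\cC_\alpha)_{\Nis}).
\]
The same formula holds for $X\times\A^1$, and the theorem follows.
\end{proof}

\section{Framed sheaves and homotopy sheaves of motivic spectra}\label{sec:BC}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Only sufficiency needs proof. The hypothesis passes to the direct images $\cM_\alpha$ on the schemes $S_\alpha$, because $H^1(U,\cM_\alpha)$ embeds naturally in $H^1(U_S,\cM)$. As in the proof of Theorem~\ref{thm:A}, we may therefore assume that $S$ is noetherian local and that $j^*\cM$ is strictly $\A^1$-invariant.

For $n=0,1$, the presheaf $X\mapsto H^n_{X_s}(X,\cM)$ is admissible by the five lemma. By Nisnevich excision it satisfies the hypothesis of Corollary~\ref{cor:special}(2). Its sheafification $\cH^n_s(\cM)$ is thus special, and Lemma~\ref{lem:step} applies with $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
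Using the direct images of $E$ on the $S_\alpha$ and induction, we again assume that $S$ is noetherian local and that the theorem holds over $S-s$. After twisting $E$, it suffices to treat the homotopy sheaves $\cM_m$ of the sheaf of spectra
\[
F(X)=\operatorname{map}(\Sigma^\infty_TX_+,E)[1/p].
\]

By the reconstruction theorem \cite[Theorem 18]{Hoy}, $F$ extends to tangentially framed correspondences. So does its Nisnevich Postnikov tower, since sheafification commutes with forgetting these transfers \cite[Proposition 3.2.14]{EHKSY}. Voevodsky's framed correspondences map to tangentially framed ones, and $\sigma$ maps to the identity. Hence
\[
E_2^{q,m}=\cH^q_s(\cM_m)\ \Longrightarrow\ \underline\pi_{m-q}\operatorname{fib}(F\to j_*j^*F)
\]
is a spectral sequence of stable framed sheaves. Its abutment is special by Corollary~\ref{cor:special}(2), and its terms with $q\geq2$ are special by Lemma~\ref{lem:step}.

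A term with $q\leq1$ receives no differential. It is therefore filtered by subquotients of the abutment and of the terms with $q\geq2$. On each smooth scheme this filtration is finite. By Corollary~\ref{cor:special}(3), the sheaves $\cH^0_s(\cM_m)$ and $\cH^1_s(\cM_m)$ are $\A^1$-invariant. Lemma~\ref{lem:step} completes the proof.
\end{proof}

\begin{corollary}\label{cor:K}
For every quasi-compact quasi-separated $\mathbb F_p$-scheme $X$ and all $i,n$,
\[
H^i_{\Nis}(X,\mathcal K_n)[1/p]\xrightarrow{\simeq}H^i_{\Nis}(X\times\A^1,\mathcal K_n)[1/p].
\]
\end{corollary}

\begin{proof}
By continuity we may assume that $X$ is of finite type. On $\mathbb F_p$-algebras $K[1/p]=KH[1/p]$ \cite{W}, and $KH$ is represented in $\mathsf{SH}(X)$ \cite{Cis}. Apply Theorem~\ref{thm:C} with $S=X$.
\end{proof}

\begin{corollary}\label{cor:conn}
Let $S$ be noetherian of finite dimension. A complex of Nisnevich sheaves of $R$-modules with Voevodsky transfers over $S$ is $\A^1$-local if and only if its cohomology sheaves are strictly $\A^1$-invariant. The $\A^1$-localization of a complex concentrated in cohomological degrees $\leq0$ is concentrated in degrees $\leq0$.
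\end{corollary}

\begin{proof}
A framed correspondence determines a finite flat cycle, so these sheaves are stable framed sheaves. Theorem~\ref{thm:A}, applied to $L_f$, gives the first assertion. Now let $L$ be the localization of a complex concentrated in degrees $\leq0$. The truncation $\tau^{>0}L$ is $\A^1$-local, so the map $L\to\tau^{>0}L$ is zero by adjunction. Hence $\tau^{>0}L=0$.
\end{proof}

The next two examples show that the hypotheses are needed. The first is of the kind discussed in \cite{DKO1}, and the second follows the idea of \cite{Ay}.

\begin{example}\label{ex:tf}
Let $S$ be the spectrum of a discrete valuation ring with uniformizer $\pi$. For connected $X$, put $\cF(X)=\cO(X)^\times\otimes R$ if $X_s\neq\emptyset$, and $\cF(X)=0$ otherwise. With transfers given by norms, this is an admissible presheaf. The function $1+\pi t$ defines a nonconstant section of $\cF_{\Nis}$ over $\A^1_S$. Thus Theorem~\ref{thm:A} is false without tf-locality.
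\end{example}

\begin{example}\label{ex:p}
Let $S$ be the affine cone over a smooth plane quartic $C$ over $\ov{\mathbb F}_p$, and let $\pi\colon Y\to S$ be the blow-up of the vertex $i\colon s\to S$. The complex $R\pi_*\Gm$ is framed and $\A^1$-local, since $Y$ is regular. Its cohomology sheaves are $\Gm$ and $R^1\pi_*\Gm$, and both are homotopy sheaves of $\pi_*H\mathbb Z$.

The group $H^1(C,\cO(n))$ is one-dimensional for $n=1$ and zero for $n\geq2$. For a test ring $A$ over the vertex, Grothendieck's existence theorem and Artin approximation therefore identify $\operatorname{Pic}(Y_A)$ with $\operatorname{Pic}((2C)_A)$. The kernel of its restriction to $\operatorname{Pic}(C_A)$ is $A/\fn A$. Hence $R^1\pi_*\Gm$ contains $i_*\mathbb G_a$ and is not $\A^1$-invariant.

It follows that $\Gm$ is not strictly $\A^1$-invariant on $\Sm/S$, although its $H^0$ and $H^1$ are $\A^1$-invariant because $S$ is normal. So Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are all false with integral coefficients.
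\end{example}

\section{Perfection invariance on affine schemes}\label{sec:D}

For an $S$-scheme $V$, the spectrum $M_{\mathrm{fr}}(X)(V)$ is the Segal spectrum of the $\Gamma$-space $K\mapsto\Fr(\Delta^\bullet_V,X\otimes K)$. We prove Theorem~\ref{thm:D} by moving the target map into the framing functions, whose $p$-power powers descend along a universal homeomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may assume that $S=V$.

1. \emph{Perfect framings.} Let $\Fr^{\perf}_m$ be the colimit of $\Fr_m$ under the operation that raises all framing functions to the $p$-th power. Its elements are correspondences whose framing functions lie in the perfection of the structure sheaf. Stabilizing in $m$ gives a spectrum $M^{\perf}(X)(V)$.

Let $\theta$ raise only the first framing function to the $p$-th power. It commutes with stabilization. The homotopies in (F3) are natural in the source and in $K$. At level $m$, raising all the functions therefore acts on homotopy groups as $\theta^m$. Hence
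\[
\pi_*M^{\perf}(X)(V)=\pi_*M_{\mathrm{fr}}(X)(V)[\theta^{-1}].
\]
Disjoint union of supports induces addition on these groups, since the map $F(\mathbb S\vee\mathbb S)\to F(\mathbb S)\times F(\mathbb S)$ is a stable equivalence for every $\Gamma$-space $F$. So $\theta=p\langle-1\rangle$ by (F3), and $\langle-1\rangle^2=1$. It thus suffices to prove that $M^{\perf}(X)(V)\to M^{\perf}(X)(V')$ is a stable equivalence.

Put $T=\Delta^n_V$ and $T'=\Delta^n_{V'}$. A universal homeomorphism induces an equivalence of \'etale sites and an isomorphism of perfections. Hence supports, \'etale neighbourhoods and perfect framings over $T'$ descend uniquely to $T$. Only the target map may fail to descend.

2. \emph{\'Etale coordinates.} Suppose that $e\colon X\to\A^d_S$ is \'etale. Given $c=(Z,W,\varphi,g)\in\Fr_m^{\perf}(T',X\otimes K)$, put $\xi=e\circ g$ and append coordinates $z=(z_1,\ldots,z_d)$. Define a homotopy $c_\lambda$ of level $m+d$ with framing
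\[
(\varphi,\ z-\lambda\xi).
\]
Its target map is the lift through $e$ of $\xi+\lambda(z-\lambda\xi)$ that agrees with $g$ on the support. This lift exists and is unique on the henselization along the support.

Then $c_0=\sigma^dc$. The target map of $c_1$ is a lift of $z$ through the \'etale map $e$, so it descends uniquely to $T$. We obtain maps
\[
\beta\colon\Fr^{\perf}_m(T',X\otimes K)\longrightarrow\Fr^{\perf}_{m+d}(T,X\otimes K),
\]
natural in $n$ and $K$, together with a natural homotopy $\beta(c)_{T'}\simeq\sigma^dc$. For $c$ defined over $T$, the same formula gives a natural homotopy $\beta(c_{T'})\simeq\sigma^dc$ over $T$. Every stable homotopy class, and every relation between such classes, occurs at a finite level $m$. Base change is therefore bijective on stable homotopy groups.

3. \emph{The general case.} Let $X\subset\A^N_S$ be smooth and closed. A splitting of the normal sequence gives a map from the normal bundle to $\A^N_S$ that is \'etale near the zero section. Thus every smooth affine $X$ is a retract of a scheme treated in Step~2. By filtered colimits, the theorem also holds for arbitrary disjoint unions of smooth affine schemes.

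For general $X$, let $U_0$ be the disjoint union of a set of representatives of all smooth morphisms $U\to X$ with $U$ affine. Every $S$-morphism from an affine scheme to $X$ lifts to $U_0$. Indeed, we may assume that its source is of finite type over $S$, so that it embeds as a closed subscheme of some $X\times\A^N$. An affine closed subscheme of a quasi-separated scheme has an affine \'etale neighbourhood \cite{AHHR}, and this gives the lift.

Let $U_\bullet$ be the \v Cech nerve of $U_0\to X$. Its terms are disjoint unions of smooth affine schemes, since $X$ is separated. The target map of a correspondence over $T$ is defined on an affine scheme, namely the henselization along its support. Hence each fibre of
\[
\Fr_m(T,U_\bullet\otimes K)\longrightarrow\Fr_m(T,X\otimes K)
\]
is the \v Cech nerve of a nonempty set and is contractible. The same holds over $T'$. The map for $X$ is therefore the realization of the maps for the $U_n$, each of which is a stable equivalence after inverting $p$.
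\end{proof}

\begin{thebibliography}{EHKSY}

\bibitem[AHHR]{AHHR} J. Alper, J. Hall, D. Halpern-Leistner, D. Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma 12 (2024).

\bibitem[Ay]{Ay} J. Ayoub, \emph{Un contre-exemple \`a la conjecture de $\A^1$-connexit\'e de F. Morel}, C. R. Math. 342 (2006), 943--948.

\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem[Dru]{Dru} A. Druzhinin, \emph{Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes}, arXiv:2108.01006.

\bibitem[DK\O1]{DKO1} A. Druzhinin, H. Kolderup, P. A. \O stv\ae r, \emph{The trivial fiber topology and framed motives over the integers}, arXiv:2012.07365.

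\bibitem[DK\O2]{DKO2} A. Druzhinin, H. Kolderup, P. A. \O stv\ae r, \emph{Cousin complexes in motivic homotopy theory}, arXiv:2402.10541.

\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. 9 (2021).

\bibitem[EK]{EK} E. Elmanto, A. Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem[Gab]{Gab} O. Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. 126 (1992).

\bibitem[G]{G} G. Garkusha, \emph{Frobenius and perfection in framed motives}, arXiv:2611.18212.

\bibitem[GP]{GP} G. Garkusha, I. Panin, \emph{Homotopy invariant presheaves with framed transfers}, Camb. J. Math. 8 (2020).

\bibitem[Hoy]{Hoy} M. Hoyois, \emph{The localization theorem for framed motivic spaces}, Compos. Math. 157 (2021).

\bibitem[Mor]{Mor} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

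\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[Q]{Q} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976).

\bibitem[Sus]{Sus} A. Suslin, \emph{Motivic complexes over nonperfect fields}, Ann. K-Theory 2 (2017).

\bibitem[SV]{SV} A. Suslin, V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

\bibitem[Voe]{Voe} V. Voevodsky, \emph{Cohomological theory of presheaves with transfers}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

\bibitem[W]{W} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).

\end{thebibliography}

\end{document}
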